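\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\kq}{\mathrm{kq}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\KM}{\mathbf{K}^{M}}
\newcommand{\KMW}{\mathbf{K}^{MW}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\etop}{\eta_{\mathrm{top}}}

\begin{document}

\title{Stable splittings of algebraic surfaces and threefolds}
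\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ondigs proved that the top cell of a pointed smooth projective curve splits off in the motivic stable homotopy category exactly when the curve has a theta characteristic. We solve the corresponding problem for surfaces over every field of characteristic zero. The top cell splits off if and only if there are a theta characteristic $\theta$ and a quadratic bundle $b$ such that $c_2(X)-2\theta^2\equiv 12c_2(b)$ modulo $24$ in the Chow group of zero-cycles. The same criterion holds for threefolds over algebraically closed fields. As applications, we compute the kernel of the motivic $J$-homomorphism in these dimensions over non-real fields, extend R\"ondigs' theorem to all surfaces over algebraically closed fields, and find pointed K3 surfaces whose top cell does not split off.
\end{abstract}

\keywords{stable splitting, top cell, theta characteristic, motivic $J$-homomorphism, Hermitian $K$-theory, zero-cycles}
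\subjclass[2020]{Primary 14F42; Secondary 14C25, 19G38, 55P42, 55Q50}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Whether the top cell of a closed manifold splits off stably is decided by its normal bundle. By Atiyah \cite{Atiyah}, it does so precisely when the associated stable spherical fibration is trivial. For an oriented $4$-manifold this happens exactly in the spin case. There is a second obstruction, with values in $\pi_3^s=\Z/24$, but it vanishes by Rokhlin's theorem.

The same question can be asked in the motivic stable homotopy category $\SH(k)$. Throughout the paper $k$ is a field of characteristic zero. Let $X$ be a smooth projective connected variety of dimension $d>0$ with a rational point. Following Liu \cite{Liu}, we call an isomorphism
\[
X_+\simeq S^{0,0}\vee F\vee S^{2d,d}
\]
in $\SH(k)$ an \emph{extreme-cell splitting}. The rational point accounts for $S^{0,0}$, so the issue is the last summand.

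For curves, R\"ondigs \cite{Ron10} showed that such a splitting exists if and only if there is a \emph{theta characteristic}, that is, a class $\theta\in\Pic(X)$ with $2\theta=K_X$. Liu \cite{Liu} took up the problem for surfaces. He showed that the reductions of $c_1$ and $c_2$ modulo $2$, and of $c_1^2-2c_2$ modulo $3$, are obstructions. He also obtained splittings in two situations:
\begin{itemize}
\item $c_1=0$ and $c_2=24[o]$ for a rational point $o$, which covers complex K3 surfaces;
\item $c_1$ is divisible by $2$, $c_1^2=2c_2$, and $\CH^2(X)$ has no $2$-torsion.
\end{itemize}
The first case rests on the motivic Adams conjecture, proved by Ananyevskiy, Elmanto, R\"ondigs and Yakerson \cite{AERY}. These results leave the general surface undecided, even over $\mathbb C$.

Our first theorem gives a necessary and sufficient condition. A \emph{quadratic bundle} is a vector bundle with a nondegenerate symmetric bilinear form with values in $\OO_X$. The zero bundle is allowed. The Chern classes of a quadratic bundle are those of the underlying vector bundle.

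\begin{theorem}[Section \ref{sec:split}]\label{thm:surface}
Let $X$ be a smooth projective connected surface over $k$ with a rational point. Then $X$ has an extreme-cell splitting if and only if both of the following hold:
\begin{itemize}
\item[(i)] $X$ has a theta characteristic $\theta$;
\item[(ii)] there is a quadratic bundle $b$ on $X$ such that
\[
c_2(X)-2\theta^2\equiv 12\,c_2(b)\pmod{24\,\CH^2(X)}.
\]
\end{itemize}
\end{theorem}

The cycle $c_2(X)-2\theta^2$ does not depend on the choice of $\theta$. Over $\mathbb C$ its degree is $-3/2$ times the signature. Thus (ii) asks that Rokhlin's congruence hold for zero-cycles, up to a correction by quadratic bundles. The correction cannot be omitted (Remark \ref{rem:needed}). Both of Liu's splitting results are cases of Theorem \ref{thm:surface} with $b=0$.

The criterion persists one dimension higher.

\begin{theorem}[Section \ref{sec:split}]\label{thm:threefold}
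Let $X$ be a smooth projective connected variety of positive dimension over $k$ with a rational point. Conditions {\rm (i)} and {\rm (ii)} are necessary for an extreme-cell splitting. If $X$ is a threefold and $k$ is algebraically closed, they are also sufficient.
\end{theorem}

We do not claim sufficiency in dimension at least four, or for threefolds over other fields.

Both theorems are deduced from a statement about arbitrary virtual bundles. It also determines the kernel of the motivic $J$-homomorphism
\[
J_X\colon K_0(X)\longrightarrow \Pic(\SH(X)),\qquad E\longmapsto \Sigma^E\one_X .
\]

\begin{theorem}[Section \ref{sec:split}]\label{thm:J}
Suppose that $k$ is not formally real. Let $X$ be a smooth connected quasi-projective variety over $k$, of dimension at most $2$, or of dimension $3$ with $k$ algebraically closed. A class $E\in K_0(X)$ of rank zero lies in the kernel of $J_X$ if and only if
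\[
c_1(E)=2\theta\quad\text{and}\quad c_2(E)-2\theta^2\equiv 12\,c_2(b)\pmod{24\,\CH^2(X)}
\]
for some $\theta\in\Pic(X)$ and some quadratic bundle $b$.
\end{theorem}

We give two applications. Over an algebraically closed field, condition (ii) is automatic for surfaces, as it is in topology.

\begin{corollary}[Section \ref{sec:app}]\label{cor:closed}
A smooth projective connected surface over an algebraically closed field of characteristic zero has an extreme-cell splitting if and only if it has a theta characteristic.
\end{corollary}

Over general fields, condition (ii) is a real restriction.

\begin{corollary}[Section \ref{sec:app}]\label{cor:ci}
Let $N\geq3$, and let $d_1,\dots,d_{N-2}$ be positive integers with $\sum d_i\geq N+1$. The following are equivalent:
\begin{itemize}
\item[(a)] over every field of characteristic zero, every smooth complete intersection surface of multidegree $(d_1,\dots,d_{N-2})$ in $\PP^N$ with a rational point has an extreme-cell splitting;
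\item[(b)] $\sum d_i^2\equiv N+1\pmod{24}$.
\end{itemize}
In particular, some quartic K3 surface with a rational point has no extreme-cell splitting.
\end{corollary}

The main input is the computation of the first stable homotopy sheaves of the sphere by R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite{RSO19}. Our plan follows the classical one of Adams \cite{Adams}: take a Thom class in real $K$-theory, and measure its failure to come from the sphere. Here real $K$-theory is replaced by Hermitian $K$-theory. In low dimensions the failure is a single codimension two cycle modulo $24$, and we compute this cycle for every possible Thom class. The motivic Adams conjecture is not used.

In Section \ref{sec:thom} we translate the splitting problem into twisted cohomotopy. In Section \ref{sec:obs} we construct the obstruction class and show that it is the only one in low dimensions. In Section \ref{sec:comp} we evaluate it. Theorems \ref{thm:surface}, \ref{thm:threefold} and \ref{thm:J} are proved in Section \ref{sec:split}, and the two corollaries in Section \ref{sec:app}.

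\section{Thom spectra and the top cell}\label{sec:thom}

\noindent In this section we fix notation and reduce the problem to bundles with trivial determinant. From now on, a variety is smooth, connected and quasi-projective over $k$.

We use Morel's homotopy $t$-structure on $\SH(k)$ \cite{Morel}, with truncations $\tau_{\leq i}$ and $\tau_{\geq i}$. The homotopy modules of a spectrum $A$ are indexed so that $\pi_i(A)_j(F)=\pi_{i-j,-j}(A_F)$ for a field $F$. The sphere $\one$ is connective, and $\pi_0\one=\KMW$. Smash products of an $m$-connective and an $n$-connective spectrum are $(m+n)$-connective. We regard homotopy modules as spectra.

For a variety $X$ and a virtual bundle $E$ of rank zero, let $X^E\in\SH(k)$ be the Thom spectrum, and put
\[
A^i(X,E)=[X^E,\Sigma^iA]=[\Sigma^E\one_X,\Sigma^iA_X].
\]
We omit $E$ when it is zero. These groups do not change when $X$ is replaced by a torsor under a vector bundle on $X$. The same holds for Chow groups.

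The homotopy module $\KM$ is an oriented ring spectrum, so $(\KM)^0(X,E)=\Z$. The image in this group of a class $u\in\one^0(X,E)$ is its \emph{rank} $\rk u$. It equals the image of $u$ in the motivic cohomology group $H\Z^0(X,E)=\Z$.

\begin{lemma}\label{lem:coniveau}
Let $A$ be $2$-connective. Then $A^1(X,E)=0$ if $\dim X\leq2$. The same holds if $\dim X=3$ and $\pi_2(A)_{-3}$ vanishes on all finite extensions of $k$.
\end{lemma}

\begin{proof}
By purity, the coniveau spectral sequence has the form
\[
\bigoplus_{x\in X^{(s)}}\pi_t(A)_{-s}(k(x))\ \Longrightarrow\ A^{s-t}(X,E).
\]
A nonzero term with $s-t=1$ has $t\geq2$, and hence $s\geq3$. If $\dim X=3$, the only such term has $(s,t)=(3,2)$ and is a sum over closed points.
\end{proof}

The next lemma is the duality argument of \cite{Ron10,Liu}, in the form we need.

\begin{lemma}\label{lem:duality}
Let $X$ be projective of dimension $d>0$, let $x\in X(k)$, and put $E=d-T_X$.
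\begin{itemize}
\item[(1)] If $S^{2d,d}$ is a retract of $X_+$, then $\one^0(X,E)$ contains a class of rank $\pm1$.
\item[(2)] If there is $u\in\one^0(X,E)$ such that $x^*u$ is a unit of $\GW(k)$, then $X$ has an extreme-cell splitting.
\end{itemize}
\end{lemma}

In (2) we choose a basis of the fibre of $T_X$ at $x$. A different choice multiplies $x^*u$ by a unit.

\begin{proof}
By Atiyah duality \cite{Hu}, the dual of $X_+$ is the Thom spectrum of $-T_X$. So maps $s\colon S^{2d,d}\to X_+$ correspond to classes $u\in\one^0(X,E)$.

Suppose $rs=1$, and pass to motives. Then $s$ becomes the cycle $\rk(u)[X]$, and $r$ becomes a zero-cycle $z$. Their composite is $\rk(u)\deg z$. This proves (1).

For (2), take the collapse map $r\colon X_+\to X/(X-x)\simeq S^{2d,d}$. It is dual to the inclusion of the fibre over $x$ in the Thom spectrum. Hence $rs$ is $x^*u$ up to a unit, and is invertible. The point $x$ gives $X_+\simeq\one\vee X$, and $[\one,S^{2d,d}]=0$ by connectivity. Therefore $S^{2d,d}$ is a retract of the summand $X$.
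\end{proof}

If $c_1(E)=2\theta$, we put
\[
p(E)=c_2(E)-2\theta^2\in\CH^2(X).
\]
Changing $\theta$ by a class of order two does not change $2\theta^2$. The Whitney formula shows that $p$ is additive.

\begin{lemma}\label{lem:SL}
Let $E$ be a virtual bundle of rank zero on $X$.
\begin{itemize}
\item[(1)] If $\one^0(X,E)$ contains a class of odd rank, then $c_1(E)\in2\Pic(X)$.
\item[(2)] Suppose $c_1(E)\in2\Pic(X)$. Let $\widetilde X\to X$ be a torsor under a vector bundle with $\widetilde X$ affine, as given by Jouanolou's device. Then there is an $SL_n$-bundle $V$ on $\widetilde X$, with $n\geq2$, such that
\[
\Sigma^E\one_{\widetilde X}\simeq\Sigma^{V-n}\one_{\widetilde X}
\qquad\text{and}\qquad c_2(V)=p(E).
\]
\end{itemize}
\end{lemma}

\begin{proof}
A class of odd rank exhibits the mod $2$ Thom class $t_E$ as a pullback of $1\in H^{0,0}(k,\Z/2)$. Hence $Sq^2t_E=0$. Since $Sq^2t_E=c_1(E)t_E$ \cite{Voe}, we get (1).

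For (2), let $L$ be a line bundle with $c_1(L)=\theta$ and $2\theta=c_1(E)$. A bundle and its dual have isomorphic Thom objects in $\SH(X)$ \cite[Propositions 2.1--2.2]{Ron10}. So we may replace $E$ by $E'=E-L+L^{-1}$. Its total Chern class is
\[
c(E)\,\frac{1-\theta}{1+\theta}=1+\big(c_2(E)-2\theta^2\big)+\cdots .
\]
On the affine variety $\widetilde X$ we can write $E'=V-n$ with $n\geq2$. Then $\det V$ is trivial.
\end{proof}

\section{An obstruction class in codimension two}\label{sec:obs}

\noindent In this section we compare the sphere with Hermitian $K$-theory. Let $\KQ$ be the Hermitian $K$-theory spectrum, and let $\kq$ be its very effective cover \cite{ARO}. Both are ring spectra. Write $\eta\in\pi_{1,1}\one$ and $\nu\in\pi_{3,2}\one$ for the algebraic Hopf maps, and $\etop\in\pi_{1,0}\one$ for the topological one.

\subsection{Construction and the Leibniz rule}
Let $M$ be the homotopy module with $M_j=\KM_{j+2}/24$. It is a $\KM$-module, so $\eta$ acts on it by zero. We use the following theorem; for the formulation with $\kq$ see \cite{Ron20,RSO24}.

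\begin{theorem}[R\"ondigs--Spitzweck--{\O}stv{\ae}r \cite{RSO19}]\label{thm:RSO}
The unit $\one\to\kq$ is an isomorphism on $\pi_0$, and there is an exact sequence
\[
0\longrightarrow M\longrightarrow\pi_1\one\longrightarrow\pi_1\kq\longrightarrow0.
\]
The generator of $M_{-2}=\Z/24$ maps to $\nu$, and $\eta^2\etop=12\nu$.
\end{theorem}

It follows that there is a cofibre sequence
\begin{equation}\label{eq:cof}
\tau_{\leq1}\one\longrightarrow\tau_{\leq1}\kq\longrightarrow\Sigma^2M .
\end{equation}
Let $\lambda\colon\kq\to\Sigma^2M$ be the composite of the truncation with the second map. The Thom isomorphism for $\KM$-modules and Bloch's formula give $M^2(X,E)=\CH^2(X)/24$. We obtain natural homomorphisms
\[
\lambda\colon\kq^0(X,E)\longrightarrow\CH^2(X)/24,
\]
which vanish on classes coming from $\one^0(X,E)$. The ring map $\kq\to\pi_0\kq=\KMW\to\KM$ extends the rank to $\kq^0(X,E)$.

\begin{lemma}\label{lem:leibniz}
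For $U\in\kq^0(X,E)$ and $U'\in\kq^0(X,E')$ we have
\[
\lambda(UU')=\rk(U)\,\lambda(U')+\rk(U')\,\lambda(U).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the multiplication of $\kq$. Let $\rho$ denote the action of $\kq$ on $\Sigma^2M$ through $\KM$, on either side. It suffices to show that
\[
\varphi=\lambda\mu-\rho(1\wedge\lambda)-\rho(\lambda\wedge1)\colon\ \kq\wedge\kq\longrightarrow\Sigma^2M
\]
is zero. It vanishes on $\one\wedge\kq$ and on $\kq\wedge\one$.

Let $C$ be the cofibre of the unit. By Theorem \ref{thm:RSO}, $C$ is $2$-connective. The first vanishing shows that $\varphi$ factors through a map $\varphi'\colon C\wedge\kq\to\Sigma^2M$. Since $[\Sigma\one,\Sigma^2M]=0$, the map $[C,\Sigma^2M]\to[\kq,\Sigma^2M]$ is injective. So the second vanishing shows that $\varphi'$ is zero on $C\wedge\one$. Hence $\varphi'$ factors through $C\wedge C$. This spectrum is $4$-connective, and therefore $\varphi'=0$.
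\end{proof}

\subsection{Lifting to the sphere}
For threefolds we need one group on the $2$-line.

\begin{lemma}\label{lem:pi53}
If $k$ is algebraically closed, then $\pi_{5,3}\one=0$.
\end{lemma}

\begin{proof}
The main theorem of \cite{RSO24} gives an exact sequence
\[
0\longrightarrow H^{1-n,2-n}(k,\Z)/24\ \oplus\ K^M_{4-n}(k)/2\longrightarrow\pi_{n+2,n}\one\longrightarrow\pi_{n+2,n}\kq .
\]
For $n=3$ the left-hand group is $k^\times/2=0$. It remains to see that $\pi_{5,3}\kq=0$.

There is a cofibre sequence $\Sigma^{1,1}\kq\xrightarrow{\eta}\kq\to\kgl$, where $\kgl$ is the effective cover of algebraic $K$-theory \cite{ARO}. The slices of $\kgl$ are $\Sigma^{2i,i}H\Z$ for $i\geq0$, so $\pi_{a,b}\kgl=0$ for $a<2b$. In particular $\pi_{n+4,n+1}\kgl=0$ for $n\geq3$. Thus $\eta$ acts injectively on $\pi_{n+2,n}\kq$ for $n\geq3$, and $\pi_{5,3}\kq$ embeds in $\pi_{5,3}(\kq[\eta^{-1}])$. The last group is zero, because the homotopy modules of $\kq[\eta^{-1}]$ lie in degrees divisible by four \cite{ARO,BH}.
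\end{proof}

We say that $X$ is \emph{in the low range} if $\dim X\leq2$, or if $\dim X=3$ and $k$ is algebraically closed.

\begin{proposition}\label{prop:lift}
Let $X$ be in the low range, and let $U\in\kq^0(X,E)$ satisfy $\lambda(U)=0$. Then some $u\in\one^0(X,E)$ has the same image as $U$ in $(\KMW)^0(X,E)$. In particular, $u$ and $U$ have the same rank and the same restriction to each rational point.
\end{proposition}

\begin{proof}
By \eqref{eq:cof}, the truncation of $U$ lifts to $(\tau_{\leq1}\one)^0(X,E)$. The obstruction to lifting further to $\one^0(X,E)$ lies in $(\tau_{\geq2}\one)^1(X,E)$. This group vanishes by Lemmas \ref{lem:coniveau} and \ref{lem:pi53}.
\end{proof}

\section{The obstruction for Thom classes and quadratic bundles}\label{sec:comp}

\noindent In this section we compute $\lambda$. We first recall the classes on which it will be evaluated.

For a vector bundle $V$ of rank $n$, the spectrum $X^{V-n}$ is very effective \cite{SO}. Hence $\kq^0(X,V-n)=\KQ^0(X,V-n)$. In particular, $\kq^0(X)$ is the Grothendieck--Witt ring $\GW(X)$ of quadratic bundles \cite{Hor}.

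The spectrum $\KQ$ is $SL$-oriented \cite{PW,Ana}. So each $SL_n$-bundle $V$ has a natural Thom class $U_V\in\kq^0(X,V-n)$. It has rank one, it is unchanged by adding a trivial summand to $V$, and
\begin{equation}\label{eq:thom}
\kq^0(X,V-n)=\GW(X)\cdot U_V .
\end{equation}

We also use Totaro's description of characteristic classes \cite{Tot}, with coefficients in $\Z/24$. Let $G$ be a linear algebraic group. Suppose that a class in $\CH^2(X)/24$ is naturally assigned to each $G$-torsor $P\to X$. Then it is the pullback of one element of $\CH^2(BG)/24$. Indeed, let $W$ be an open subset of a representation of $G$, with free action and with complement of codimension greater than two. Then $(P\times W)/G$ has the same $\CH^2$ as $X$, and on it the torsor is pulled back from $W/G$.

We apply this to $SL_n$ and to the split orthogonal group $O_n$. For $n\geq2$ one has
\begin{equation}\label{eq:BG}
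\CH^2(BSL_n)=\Z\,c_2,\qquad \CH^2(BO_n)=\Z\,c_2\oplus(\Z/2)\,c_1^2
\end{equation}
by \cite{Tot,MV}.

\subsection{Thom classes}

\begin{proposition}\label{prop:thom}
There is a unit $\alpha\in\Z/24$ such that $\lambda(U_V)=\alpha\,c_2(V)$ for all $SL_n$-bundles $V$ with $n\geq2$.
\end{proposition}

\begin{proof}
By \eqref{eq:BG}, the formula holds for some $\alpha\in\Z/24$. This constant is independent of $n$, by stability of Thom classes. Let $m$ be a positive integer with $m\alpha=0$. We must show that $24\mid m$.

On $Y=\PP^1\times\PP^1$ take $V=\OO(1,1)\oplus\OO(-1,0)\oplus\OO(0,-1)$. Its determinant is trivial, and in $K_0(Y)$ we have
\[
E:=V-3=(\OO(1,0)-1)(\OO(0,1)-1).
\]
The Thom class of $V^{\oplus m}$ has obstruction $m\alpha\,c_2(V)=0$. By Proposition \ref{prop:lift}, there is a class of rank one in $\one^0(Y,mE)$.

By continuity of $\SH$ \cite{CD}, this class is defined over a finitely generated subfield of $k$. Embed that subfield in $\mathbb C$ and take the Betti realization. We get a stable map from the Thom spectrum of $mE$ over $S^2\times S^2$ to the sphere, of degree $\pm1$ on a fibre. So $mE$ is stably fibre homotopy trivial \cite{Atiyah}.

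Now $E$ is pulled back from a generator of $\widetilde K(S^4)$, whose spherical fibration has order $24$ \cite{Adams}. The collapse $S^2\times S^2\to S^4$ has a stable section. It is therefore injective on stable spherical fibrations, which form a generalized cohomology group. Thus $24\mid m$.
\end{proof}

\subsection{Quadratic bundles}
We need three test classes.

\begin{lemma}\label{lem:tests}
Let $H\in\Pic(\PP^2)$ be the class of a line.
\begin{itemize}
\item[(1)] There is $b_1\in\GW(\PP^2)$ with $c_2(b_1)=-2H^2$ and $\lambda(b_1)=0$.
\item[(2)] There is $b_2\in\GW(\PP^2)$ with $\lambda(b_2)\neq0$.
\item[(3)] Let $B=(\mathbb A^3-0)/\mu_2$, so that $\CH^2(B)=\Z/2$. There is $b_3\in\GW(B)$ with $c_1(b_3)^2\neq0$ and $\lambda(b_3)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $b_1$ be the hyperbolic class on $[\OO_x]\in K_0(\PP^2)$, for a rational point $x$. Its underlying class is $2[\OO_x]$, so $c_2(b_1)=-2H^2$. It restricts to zero on a line missing $x$. Hence it is pulled back from $\PP^2/\PP^1\simeq S^{4,2}$. Since $\pi_{4,2}\tau_{\leq1}\kq=0$, we get $\lambda(b_1)=0$.

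(2) Use the cofibre sequence $S^{3,2}\xrightarrow{\eta}\PP^1\to\PP^2$ of pointed objects. Let
\[
y=\eta\etop\in\pi_{2,1}\one=[\PP^1,\one].
\]
Then $\eta y=12\nu$, which maps to zero in $\pi_{3,2}\kq$. So the image of $y$ in $[\PP^1,\kq]$ extends to a class $b_2\in[\PP^2,\kq]$.

Suppose $\lambda(b_2)=0$. By \eqref{eq:cof}, the truncation of $b_2$ lifts to a map $\PP^2\to\tau_{\leq1}\one$. Its restriction to $\PP^1$ is an element $y'\in\pi_{2,1}\one$ with $\eta y'=0$. The elements $y$ and $y'$ have the same image in $\pi_{2,1}\kq$. So $y-y'$ lies in $M_{-1}(k)$, and is killed by $\eta$. This gives $12\nu=0$, which contradicts Theorem \ref{thm:RSO}.

(3) The variety $B$ is the complement of the zero section in a line bundle of degree $\pm2$ on $\PP^2$. So $\CH^*(B)=\Z[t]/(2t,t^3)$. Here $t$ is the class of the line bundle associated with the double cover $\mathbb A^3-0\to B$.

This cover defines a dualizable object of $\SH(B)$. Let $\chi\in\one^0(B)$ be its Euler characteristic, and let $b_3$ be the image of $\chi$ in $\GW(B)$. Then $\lambda(b_3)=0$.

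At the generic point, $\chi$ is the trace form of the quadratic extension given by the cover \cite{Hoy}. So the determinant of $b_3$ and the double cover define the same class in $k(B)^\times/2$. The restriction $H^1_{\text{\'et}}(B,\mu_2)\to k(B)^\times/2$ is injective. Hence $c_1(b_3)=t$.
\end{proof}

\begin{proposition}\label{prop:quad}
For every variety $X$ and every $b\in\GW(X)$ we have $\lambda(b)=12\,c_2(b)$.
\end{proposition}

\begin{proof}
We may pass to a Jouanolou device and assume that $X$ is affine. Then every quadratic bundle is an orthogonal summand of a constant one. So $b$ is a quadratic bundle minus a constant form. Adding constant forms changes neither $\lambda$ nor the Chern classes. We may therefore assume that $b$ is a quadratic bundle of rank $n$, for any sufficiently large $n$. The same applies to the three classes of Lemma \ref{lem:tests}, and we choose one $n$ for all four classes.

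Quadratic bundles of rank $n$ are the same as \'etale $O_n$-torsors. By \eqref{eq:BG}, there are $\beta\in\Z/24$ and $\varepsilon\in\Z/2$ such that
\[
\lambda=\beta\,c_2+\varepsilon\,c_1^2
\]
on all of them. On $\PP^2$ the class $c_1$ of a quadratic bundle is zero. Hence $b_1$ gives $2\beta=0$, and $b_2$ gives $\beta\neq0$. So $\beta=12$. Finally, $12\,\CH^2(B)=0$, so $b_3$ gives $\varepsilon=0$.
\end{proof}

\section{The splitting theorems}\label{sec:split}

\noindent We now combine the preceding computations.

\begin{definition}
A virtual bundle $E$ of rank zero on $X$ \emph{satisfies the Rokhlin condition} if $c_1(E)\in2\Pic(X)$ and
\[
p(E)\equiv12\,c_2(b)\pmod{24\,\CH^2(X)}
\]
for some quadratic bundle $b$ on $X$.
\end{definition}

The first Chern class of a quadratic bundle is killed by $2$. So $12c_2\colon\GW(X)\to\CH^2(X)/24$ is a homomorphism, and its image is killed by $2$. It takes the same value on $b'-b''$ as on $b'\perp b''$. Thus the condition is unchanged if $b$ is allowed to be any element of $\GW(X)$. Moreover, it holds for $E$ if and only if it holds for $-E$.

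\begin{theorem}\label{thm:main}
Let $E$ be a virtual bundle of rank zero on a variety $X$.
\begin{itemize}
\item[(1)] If $\one^0(X,E)$ contains a class of rank $\pm1$, then $E$ satisfies the Rokhlin condition.
\item[(2)] If $X$ is in the low range and $E$ satisfies the Rokhlin condition, then $\one^0(X,E)$ contains a class $u$ of rank $\pm1$. Given $x\in X(k)$, we can choose $u$ so that $x^*u$ is a unit of $\GW(k)$.
\end{itemize}
\end{theorem}

\begin{proof}
In both parts $c_1(E)$ is divisible by two; in (1) this is Lemma \ref{lem:SL}(1). Choose $\widetilde X$ and $V$ as in Lemma \ref{lem:SL}(2). This identifies $A^i(X,E)$ with $A^i(\widetilde X,V-n)$, naturally in $A$. By \eqref{eq:thom}, every class in $\kq^0(X,E)$ has the form $bU_V$ with $b\in\GW(X)$. Lemma \ref{lem:leibniz} and Propositions \ref{prop:thom} and \ref{prop:quad} give
\begin{equation}\label{eq:master}
\lambda(bU_V)=\rk(b)\,\alpha\,p(E)+12\,c_2(b)\qquad\text{in }\CH^2(X)/24.
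\end{equation}

(1) The given class maps to $bU_V$ for some $b$ of rank $\pm1$, and $\lambda(bU_V)=0$. Since $\alpha$ is a unit modulo $24$, equation \eqref{eq:master} gives $p(E)\equiv12\,c_2(b)$.

(2) Suppose $p(E)\equiv12\,c_2(b)$. Adding an element of $\GW(k)$ to $b$ does not change $c_2(b)$. So we may assume $\rk b=1$. If $x$ is given, we may even assume $x^*b=1$. Since $\alpha$ is odd, equation \eqref{eq:master} gives
\[
\lambda(bU_V)=12(\alpha+1)\,c_2(b)=0.
\]
Now apply Proposition \ref{prop:lift} on $X$. The point $x$ lifts to a rational point of $\widetilde X$, and the restriction of $U_V$ to that point is a unit. So the resulting class $u$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:surface} and \ref{thm:threefold}]
Conditions (i) and (ii) say that $T_X-d$ satisfies the Rokhlin condition. Equivalently, $d-T_X$ does. Necessity follows from Lemma \ref{lem:duality}(1) and Theorem \ref{thm:main}(1). Sufficiency in the low range follows from Theorem \ref{thm:main}(2) and Lemma \ref{lem:duality}(2).
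\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
An isomorphism $\Sigma^E\one_X\to\one_X$ is a class of rank $\pm1$ in $\one^0(X,E)$.

Conversely, let $u$ be a class of rank $\pm1$. No residue field $k(x)$ of $X$ is formally real. Hence every element of rank zero in $\GW(k(x))$ is nilpotent, and $x^*u$ is a unit for every point $x$. Restriction to the points of $X$ detects isomorphisms in $\SH(X)$ \cite{CD}. So $u$ is an isomorphism. The theorem now follows from Theorem \ref{thm:main}.
\end{proof}

\section{Applications to surfaces}\label{sec:app}

\noindent In this section we examine condition (ii), first over algebraically closed fields and then for complete intersections.

\subsection{Algebraically closed fields}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Let $L$ be a line bundle whose class $\theta$ is a theta characteristic. By Theorem \ref{thm:surface}, it suffices to show that $c_2(X)-2\theta^2$ is divisible by $24$. Zero-cycles of degree zero form a divisible group, so only the degree matters. The Riemann--Roch and Noether formulas give
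\[
12\chi(L)=K_X^2+\deg c_2(X)-6\theta^2=\deg\big(c_2(X)-2\theta^2\big).
\]
Serre duality gives $h^0(L)=h^2(L)$. It also gives a nondegenerate skew-symmetric form on $H^1(X,L)$. Hence $\chi(L)$ is even.
\end{proof}

\subsection{Complete intersections}
Let $X\subset\PP^N$ be a smooth complete intersection surface of multidegree $(d_1,\dots,d_{N-2})$, with hyperplane class $H$. Then
\[
K_X=\Big(\sum d_i-N-1\Big)H,\qquad c(T_X)=\frac{(1+H)^{N+1}}{\prod(1+d_iH)} .
\]
If $\sum d_i-N-1$ is even, we can take $\theta$ to be a multiple of $H$. Expanding the quotient then gives
\begin{equation}\label{eq:ci}
c_2(X)-2\theta^2=mH^2,\qquad m=\tfrac12\Big(\sum d_i^2-N-1\Big).
\end{equation}

\begin{lemma}\label{lem:generic}
Suppose $\sum d_i\geq N+1$. There is a smooth complete intersection surface $X$ of this multidegree, over a field $K$ of characteristic zero, with a point $x\in X(K)$, such that
\[
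\Pic(X)=\Z\,H,\qquad\CH^2(X)=\Z\,H^2\oplus\Z\,[x].
\]
\end{lemma}

\begin{proof}
Let $S$ be the affine space over $\mathbb Q$ of tuples $f$ of forms of degrees $d_i$. Let $Y$ be the generic complete intersection, defined over $\mathbb Q(S)$. Let $K$ be the function field of $Y$, put $X=Y_K$, and let $x$ be the generic point of $Y$, viewed as a $K$-point.

Consider the variety
\[
Z=\{(f,y,y')\in S\times\PP^N\times\PP^N:\ y\neq y',\ f(y)=f(y')=0\}.
\]
It is a vector bundle over the complement of the diagonal in $\PP^N\times\PP^N$. So its Chow ring is generated by the two hyperplane classes. The generic fibre of $(f,y,y')\mapsto(f,y')$ is $X-x$. Restriction to this fibre is surjective on Chow groups and kills the second hyperplane class. Hence $H$ generates $\Pic(X)$, and $H^2$ and $[x]$ generate $\CH^2(X)$.

The ample class $H$ has infinite order. Suppose $aH^2+a'[x]=0$. If $a'\neq0$, a nonzero multiple of the generic point of $Y$ is rationally equivalent to a cycle defined over $\mathbb Q(S)$. The argument of Bloch and Srinivas \cite{BS} then gives $H^0(Y,\Omega^2_Y)=0$. This is false, because $\omega_Y=\OO(\sum d_i-N-1)$ has a nonzero section. So $a'=0$, and taking degrees gives $a=0$.
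\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ci}]
Assume (b). Then $\sum d_i-N-1$ is even, and $12\mid m$ in \eqref{eq:ci}. The hyperbolic plane on $\OO(1)$ has $c_2=-H^2$. So condition (ii) holds with $b$ either zero or this hyperbolic plane. Theorem \ref{thm:surface} gives (a).

Assume (a), and apply Theorem \ref{thm:surface} to the surface of Lemma \ref{lem:generic}. Condition (i) forces $\sum d_i-N-1$ to be even. Condition (ii) gives $mH^2\in12\,\CH^2(X)$, so $12\mid m$. This is (b).

For quartics in $\PP^3$, the congruence fails because $16\not\equiv4\pmod{24}$.
\end{proof}

\begin{remark}\label{rem:needed}
For the multidegree $(2,5)$ in $\PP^4$ we have $m=12$. The surface of Lemma \ref{lem:generic} then has an extreme-cell splitting, although $c_2(X)-2\theta^2=12H^2$ is not divisible by $24$. So the quadratic bundle in Theorem \ref{thm:surface} is needed.
\end{remark}

\end{document}
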